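\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A polytope with no circumscribed affine rhombic dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a convex polytope in $\R^3$ about which no affine image of the rhombic dodecahedron can be circumscribed. This answers a question of Makeev and Kuperberg.
\end{abstract}

\maketitle

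\section{Introduction}

It is classical that every convex body in the plane has both an inscribed and a circumscribed affine image of the regular hexagon, see~\cite{besicovitch,grunbaum} and~\cite[Section~5]{kuperberg}. In three dimensions the role of the circumscribed hexagon is played by the rhombic dodecahedron
$$
D=\{\xi\in\R^3 : |\xi_1|+|\xi_2|\le 1,\ |\xi_1|+|\xi_3|\le 1,\ |\xi_2|+|\xi_3|\le 1\}.
$$
Makeev~\cite{makeev1997}, Kuperberg~\cite{kuperberg}, and Hausel, Makai, and Sz\H{u}cs~\cite{hms} showed that a similar copy of $D$ can be circumscribed about any body of constant width. For general bodies the best known result is due to Makeev~\cite{makeev1997} (the strictly convex case was obtained independently in~\cite{kuperberg}):

\begin{thm}
\label{thm:makeev}
Let $K\subset\R^3$ be a convex body. Suppose there is no parallelogram in $K$ such that $K$ is contained in a cylinder over this parallelogram. Then some affine image of $D$ is circumscribed about $K$.
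\end{thm}

\begin{rem}
Convex bodies and polytopes are compact and have nonempty interior, and affine images are taken under invertible maps. A polytope is \emph{circumscribed} about $K$ if it contains $K$ and each of its closed facets meets $K$.
\end{rem}

Both Makeev~\cite{makeev1997} and Kuperberg~\cite[Sections~5 and~6]{kuperberg} ask whether there is a convex body for which the conclusion fails. The difficulty is a lack of compactness. A generic strictly convex body has an odd number of circumscribed affine images of $D$. But the flat square $D\cap\{\xi_3=0\}$ also meets all twelve facets of $D$, so in the limit over approximations of $K$ the circumscribed dodecahedra may stretch into an infinite prism. We show that all of them can be lost in this way:

\begin{thm}
\label{thm:main}
There exists a convex polytope $P\subset\R^3$ about which no affine image of the rhombic dodecahedron is circumscribed.
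\end{thm}

As in the constant width problem~\cite{hms,kuperberg}, we fix the even part of the support function and vary its odd part, on which the remaining equations depend linearly. We choose the even part so that a degenerate solution is present, and begin with the odd part given by the cube of one coordinate. Informally, the other solutions then form a closed loop and an open arc with both ends at the degenerate solution. One perturbation removes the arc and another removes the loop. A third makes the degenerate solution isolated to first order, which allows us to pass to a polytope.

\begin{rem}
The proof uses compactness and gives no bound on the number of vertices of $P$. It does not address the related question from~\cite{makeev1995} about inscribed affine cuboctahedra. A consequence for strictly convex bodies is given in Section~\ref{sec:strict}.
\end{rem}

\section{Support functions and approximation by polytopes}

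We write vectors as $v=(x,y,z)$, call $z$ the \emph{height}, and call $v$ \emph{horizontal} if $z=0$. A \emph{quadruple} is a tuple $V=(v_0,v_1,v_2,v_3)$ of vectors, taken up to a common translation. Its \emph{edges} are $v_{ij}=v_i-v_j$ for $i\neq j$. For any function $\phi$, including the coordinates, we abbreviate $\phi(v_{ij})$ to $\phi_{ij}$.

For the quadruple $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, the twelve inequalities $\langle v_{ij},\xi\rangle\le 1$ define the facets of $D$. So if an affine image of $D$ with center $o$ is circumscribed about $K$, then some affinely independent quadruple satisfies
\begin{equation}
\label{eq:circ}
h_K(v_{ij})=1+\langle v_{ij},o\rangle\qquad\text{for all } i\ne j,
\end{equation}
where $h_K$ is the support function. In particular, the even part of $h_K$ equals $1$ on all edges, and its odd part sums to zero around every triangle.

Our even part will be the norm
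$$
N=\frac{r_++r_-}{2}+\frac{|z|}{4},\qquad\text{where}\quad r_\pm=\sqrt{(x\pm y)^2+z^2}.
$$
Let $\Sigma=\{N=1\}$ be its unit sphere. We have
\begin{equation}
\label{eq:lower}
N\ge \max(|x|,|y|)+|z|/4,
\end{equation}
with equality if and only if $z=0$. Thus the equator of $\Sigma$ is the boundary of a square. Denote by
$$
E=\{(\pm1,\pm1,0),\ (\pm1,0,0),\ (0,\pm1,0)\}
$$
the set of the four corners and the four midpoints of the sides of this square. At a point with $z\neq0$, the second derivative of $N$ along a horizontal vector $w=(w_1,w_2,0)$ is
\begin{equation}
\label{eq:hess}
\partial_w^2N=\frac{A_++A_-}{2},\qquad A_\pm=\frac{z^2(w_1\pm w_2)^2}{r_\pm^3}.
\end{equation}
For $z\ne0$ we also use the odd functions
$$
a=\frac{x+y}{r_+},\qquad b=\frac{x-y}{r_-},
$$
which take values in $(-1,1)$.

\begin{defn}
An odd function $\omega:\R^3\to\R$ is \emph{admissible} if $\omega=z^3G+\omega'$, where $G$ is smooth on $\R^3$, and $\omega'$ vanishes for $z=0$ and equals $z\,\psi_\pm(a,b)$ for $\pm z>0$, with some polynomials $\psi_+$ and $\psi_-$. We denote by
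$$
\Omega(v)=z^3N(v)^{-2}G\bigl(v/N(v)\bigr)+\omega'(v),\qquad \Omega(0)=0,
$$
the odd function, homogeneous of degree one, that agrees with $\omega$ on $\Sigma$.
\end{defn}

\begin{lem}
\label{lem:convex}
If $\omega$ is admissible, then $N+\epsilon\Omega$ is convex for all sufficiently small $\epsilon>0$.
\end{lem}

\begin{proof}
Take $v\in\Sigma$ with $z\neq0$ and a horizontal vector $w$. From
$$
\partial_wa=\frac{z^2(w_1+w_2)}{r_+^3},\qquad \partial_w^2a=-\frac{3z^2(x+y)(w_1+w_2)^2}{r_+^5}
$$
we get $|z|(\partial_wa)^2\le A_+$ and $|z|\,|\partial_w^2a|\le3A_+$. The same holds for $b$ and $A_-$, so the chain rule gives $|\partial_w^2\omega'|\le C(A_++A_-)$. The other summand of $\Omega$ is $z^3$ times a smooth function of $(v,N(v))$. Since $N$ is Lipschitz, the second derivative of this summand along $w$ is at most $C|z|^3(|w|^2+\partial_w^2N)$ in absolute value. On $\Sigma$ we have $r_\pm\le2$, and hence $A_++A_-\ge z^2|w|^2/4$. Altogether,
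$$
|\partial_w^2\Omega|\le C'\,\partial_w^2N
$$
with $C'$ independent of $v$ and $w$.

For small $\epsilon$ the Hessian of $H=N+\epsilon\Omega$ at $v$ is therefore nonnegative on the horizontal plane. By homogeneity its kernel contains $v$, which is transversal to that plane. So $H$ is convex in both open halfspaces $\pm z>0$, and by continuity in their closures.

Finally, $|\Omega|\le C|z|$ everywhere. By~\eqref{eq:lower}, for small $\epsilon$ the function $H$ majorizes the convex function $\max(|x|,|y|)$ and agrees with it for $z=0$. Hence $H(v+u)+H(v-u)\ge2H(v)$ for all horizontal $v$ and all $u$. This gives convexity along the lines crossing the horizontal plane.
\end{proof}

We need an approximation by polytopes that is accurate to first order on $E$.

\begin{lem}
\label{lem:approx}
For every nonempty compact convex $K\subset\R^3$ and every $\delta>0$ there is a finite subset of $K$ whose convex hull $P$ satisfies
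$$
0\le h_K(v)-h_P(v)\le\delta\dist(v,E)\qquad\text{whenever } N(v)\le2.
$$
\end{lem}

\begin{proof}
For $e\in E$ let $F_e$ be the face of $K$ with outer normal $e$. The directional derivative of $h_K$ at $e$ is $h_{F_e}$, see~\cite[Theorem~1.7.2]{schneider}. As $h_K$ is Lipschitz, there is $\rho>0$ such that
$$
h_K(e+w)\le h_K(e)+h_{F_e}(w)+\delta|w|/2\qquad\text{for } e\in E,\ |w|\le\rho.
$$
If $P$ contains a $\delta/2$-net of every $F_e$, then $h_P(e+w)\ge h_K(e)+h_{F_e}(w)-\delta|w|/2$. This proves the estimate for $\dist(v,E)\le\rho$. To obtain it for the remaining $v$, add a sufficiently fine net of~$K$.
\end{proof}

\begin{defn}
For a quadruple $V$ put $d(V)=\max_{i\neq j}\dist(v_{ij},E)$. We call $V$ a \emph{$\gamma$-solution} for $\omega$ if $d(V)>0$ and, for all distinct $i,j,k$,
\begin{equation}
\label{eq:solution}
|N_{ij}-1|\le\gamma\,d(V),\qquad |\omega_{ij}+\omega_{jk}+\omega_{ki}|\le\gamma\,d(V).
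\end{equation}
\end{defn}

\begin{lem}
\label{lem:reduction}
If some admissible function has no $\gamma$-solutions for some $\gamma>0$, then Theorem~\ref{thm:main} holds.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:convex} there are $\epsilon>0$ and a compact convex set $K$ with $h_K=N+\epsilon\Omega$. Take $P$ from Lemma~\ref{lem:approx}. For small $\delta$ we have $h_P(v)+h_P(-v)\ge N(v)$ on $\Sigma$, and hence everywhere. In particular, $P$ has nonempty interior.

Suppose an affinely independent quadruple $V$ satisfies~\eqref{eq:circ} for $P$. Then $d(V)>0$, because $E$ is horizontal, and $N_{ij}\le h_P(v_{ij})+h_P(v_{ji})=2$. So the numbers $e_{ij}=h_K(v_{ij})-h_P(v_{ij})$ lie in $[0,\delta\,d(V)]$. Adding and subtracting the equations for $v_{ij}$ and $v_{ji}$ gives
$$
N_{ij}-1=\frac{e_{ij}+e_{ji}}2,\qquad \epsilon\,\Omega_{ij}=\langle v_{ij},o\rangle+\frac{e_{ij}-e_{ji}}2.
$$
Since $z^3G$ is smooth, $|\Omega-\omega|\le C(N-1)$ on $\{1\le N\le2\}$. Therefore
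$$
|\omega_{ij}+\omega_{jk}+\omega_{ki}|\le3(\epsilon^{-1}+C)\,\delta\,d(V).
$$
If $\delta$ was chosen small enough, $V$ is a $\gamma$-solution, contrary to the assumption.
\end{proof}

\section{Equilateral quadruples with at most two heights}

Call a quadruple \emph{equilateral} if all its edges lie on $\Sigma$. The identity
\begin{equation}
\label{eq:cubic}
z_{ij}^3+z_{jk}^3+z_{ki}^3=3z_{ij}z_{jk}z_{ki}
\end{equation}
shows that $z^3$ sums to zero around all triangles exactly when the heights $z_0,\dots,z_3$ take at most two values. We now describe the equilateral quadruples of this kind.

Write $u_{ij}=(x_{ij},y_{ij})$, and for $\ell>0$ let $\Sigma_\ell=\{(x,y):N(x,y,\ell)=1\}$. By~\eqref{eq:lower} this set lies in the open square $(-1,1)^2$, and it has all the symmetries of that square. If it contains more than one point, it is a strictly convex curve by~\eqref{eq:hess}.

\begin{lem}
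\label{lem:22}
If an equilateral quadruple has $z_0=z_1>z_2=z_3$, then $u_{12}=-u_{03}$ and $u_{13}=-u_{02}$. Moreover, the numbers $x_{03}y_{03}$ and $x_{02}y_{02}$ are nonzero and have opposite signs.
\end{lem}

\begin{proof}
Put $\ell=z_0-z_2$. The chords $[u_{12},u_{02}]$ and $[u_{13},u_{03}]$ of $\Sigma_\ell$ are distinct, and both represent the vector $u_{01}$. The length of a chord with a given direction is an even strictly concave function of its signed distance from the origin. So the two chords are symmetric about the origin, which is the first claim.

It follows that $u_{03}=(u_{01}+u_{23})/2$ and $u_{02}=(u_{01}-u_{23})/2$. These points lie in the open square, while $u_{01}$ and $u_{23}$ lie on its boundary. Hence, up to signs and order, $u_{01}$ and $u_{23}$ are $(1,\alpha)$ and $(\beta,1)$ with $|\alpha|,|\beta|<1$. The product of the coordinates is positive for the sum of these two vectors and negative for their difference.
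\end{proof}

\begin{lem}
\label{lem:13}
If an equilateral quadruple has $z_1=z_2=z_3=z_0-\ell$ with $\ell>0$, then $1/2<\ell<1$. After renumbering $v_1,v_2,v_3$ and rotating the plane by a multiple of $\pi/2$ we have
$$
u_{01}=(1/2,y),\quad u_{02}=(-1/2,y),\quad u_{03}=(x,y-1),\qquad |x|\le1/2,\quad 3/8\le y\le1/2.
$$
\end{lem}

\begin{proof}
The three points $u_{0j}\in\Sigma_\ell$ are at mutual distance $1$ in the maximum norm. Two of the three distances are attained in the same coordinate. So we may assume that $u_{01}$ and $u_{02}$ have the same second coordinate $y$, and that $u_{03}=(x,y-1)$. The chord $[u_{01},u_{02}]$ has length $1$ and is symmetric about the $y$-axis. This gives the stated form of the points, with $|x|\le1/2$.

Put $R=1-\ell/4$. On $\Sigma_\ell$ we have $r_++r_-=2R$, and both coordinates are less than $R$ in absolute value. Eliminating the radicals, we see that a point $(X,Y)\in\Sigma_\ell$ satisfies $(R^2-X^2)(R^2-Y^2)=\ell^2R^2$. Thus
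$$
(R^2-x^2)\bigl(R^2-(1-y)^2\bigr)=(R^2-1/4)(R^2-y^2)=\ell^2R^2,
$$
with all factors positive. From $R^2-x^2\ge R^2-1/4$ we get $(1-y)^2\ge y^2$, so $y\le1/2$. From $R^2-x^2\le R^2$ we get $R^2-(1-y)^2\ge R^2-1/4-y^2$, so $y\ge3/8$.

Now $\ell R\ge R^2-1/4$. If $\ell\le1/2$, then $R\ge7/8$ and $\ell\ge7/8-2/7>1/2$, which is absurd. The bound $\ell<1$ follows from $N\ge5|z|/4$.
\end{proof}

Suppose all four heights are equal. Then the four unit squares centered at the $v_i$, with sides parallel to the $x$- and $y$-axes, have disjoint interiors and lie in a square of side $2$. So they tile it, and up to renumbering the quadruple is
$$
V^*=\bigl((1,1,0),\ (0,0,0),\ (1,0,0),\ (0,1,0)\bigr).
$$
This is the degenerate solution. Its edges $v_{01}$ and $v_{23}$ are $(1,1,0)$ and $(1,-1,0)$. The edges $v_{03},v_{12},v_{02},v_{13}$ of any quadruple will be called its \emph{cross edges}. For $V^*$ they are $(1,0,0)$, $(-1,0,0)$, $(0,1,0)$, $(0,-1,0)$.

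For any quadruple put
$$
s=z_{01},\qquad t=z_{23},\qquad m=(z_0+z_1-z_2-z_3)/2,
$$
so that
\begin{equation}
\label{eq:heights}
z_{03}=m+\tfrac{s+t}2,\qquad z_{12}=m-\tfrac{s+t}2,\qquad z_{02}=m+\tfrac{s-t}2,\qquad z_{13}=m-\tfrac{s-t}2.
\end{equation}
The substitution $V\mapsto(-v_1,-v_0,-v_3,-v_2)$ fixes $V^*$ and changes the sign of $m$. So near $V^*$ it is enough to study quadruples with $m\ge0$.

\begin{lem}
\label{lem:flat}
Consider a sequence of quadruples $V\to V^*$ with $m\ge0$, $d=d(V)>0$, and $N_{ij}=1+o(d)$ for all edges.

\textup{(a)} We have $d=O(m)$ and $|s|+|t|\le r_-(v_{01})+r_+(v_{23})\le m+o(m)$.

\textup{(b)} Suppose also that $s,t=o(m)$. Then along a subsequence there is $\sigma\in\{1,-1\}$ such that, up to errors $o(m)$,
\begin{gather*}
x_{01}-y_{01}=-\sigma m/2,\qquad x_{23}+y_{23}=\sigma m/2,\\
x_{03}y_{03}=x_{12}y_{12}=\sigma m/4,\qquad x_{02}y_{02}=x_{13}y_{13}=-\sigma m/4.
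\end{gather*}
\end{lem}

\begin{proof}
Write $v_{03}=c+p$, $v_{12}=c-p$, $v_{02}=c+q$, $v_{13}=c-q$, $v_{01}=p+q$, and $v_{23}=p-q$, where
$$
c=(c_1,c_2,m),\qquad p=\bigl(1+p_1,\ p_2,\ \tfrac{s+t}2\bigr),\qquad q=\bigl(q_1,\ 1+q_2,\ \tfrac{s-t}2\bigr).
$$
Then $d$ is comparable to the largest absolute value among $c_1,c_2,p_1,p_2,q_1,q_2,m,s,t$. Put
$$
r=r_-(v_{01})=\sqrt{(p_1+q_1-p_2-q_2)^2+s^2},\qquad r'=r_+(v_{23})=\sqrt{(p_1-q_1+p_2-q_2)^2+t^2}.
$$
Where $x\pm y$ stays away from zero we have $r_\pm=|x\pm y|+O(z^2)$. So the six conditions $N_{ij}=1+o(d)$ say that the following quantities are $o(d)$:
\begin{gather}
p_1+c_1+\tfrac14|z_{03}|,\quad p_1-c_1+\tfrac14|z_{12}|,\quad q_2+c_2+\tfrac14|z_{02}|,\quad q_2-c_2+\tfrac14|z_{13}|,\label{eq:cross}\\
p_1+q_2+(p_2+q_1)+r+\tfrac12|s|,\qquad p_1+q_2-(p_2+q_1)+r'+\tfrac12|t|.\label{eq:diag}
\end{gather}
Add the two expressions in~\eqref{eq:diag} and use~\eqref{eq:cross} and~\eqref{eq:heights}:
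\begin{equation}
\label{eq:sum}
r+r'+\frac{|s|+|t|}2=\frac{|z_{03}|+|z_{12}|+|z_{02}|+|z_{13}|}4+o(d)\le m+\frac{|s|+|t|}2+o(d).
\end{equation}
Thus $|s|+|t|\le r+r'\le m+o(d)$. Now~\eqref{eq:cross} bounds $p_1,q_2,c_1,c_2$ by $O(m)+o(d)$. The same bound follows for $p_2+q_1$ from~\eqref{eq:diag}, and for $p_2-q_1$ from the formula for $r$. Hence $d=O(m)$, and (a) is proved.

Under the assumption of (b) we compute up to $o(m)$. By~\eqref{eq:cross}, $c_1=c_2=0$ and $p_1=q_2=-m/4$. Then $r=r'=|p_2-q_1|$, and this number equals $m/2$ by~\eqref{eq:sum}. The difference of the expressions in~\eqref{eq:diag} gives $p_2+q_1=0$. So along a subsequence $p_2=-q_1=\sigma m/4$, and the claimed values follow by substitution.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix three smooth functions $\kappa,\theta,\chi:\R\to[-1,1]$ as follows:
\begin{itemize}
\item $\kappa$ is odd and nondecreasing, $\kappa'(0)>0$, and $\kappa=1$ on $[1/10,\infty)$;
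\item $\theta$ is odd and nondecreasing, vanishes near $0$, and equals $1$ on $[1/2,\infty)$;
\item $\chi$ is even, vanishes near $0$ and near $1$, and equals $1$ on $[2/5,3/5]$.
\end{itemize}
Put
$$
f=z^3\kappa(x)\bigl(6\theta(z)-5\kappa(y)\bigr),\qquad g=-z^3\left(\frac{2+ab}{r_-^2}+\frac{2-ab}{r_+^2}\right).
$$
For $\eta>0$ let $\tau=\eta^6$ and
\begin{equation}
\label{eq:omega}
\omega=z^3+\eta f+\eta^3\,\theta(3z/\eta)\chi(x)+\eta^3\Bigl(g-\tau^3|z|(a+b)+\tfrac23\tau^4z\,ab\Bigr),
\end{equation}
where the terms containing $a$ and $b$ are set to zero for $z=0$. This function is odd. It is admissible, because $\theta$ vanishes near $0$, $z^2/r_+^2=1-a^2$, and $z^2/r_-^2=1-b^2$. By Lemma~\ref{lem:reduction}, the theorem is a consequence of the next statement.

\begin{lem}
\label{lem:key}
For all sufficiently small $\eta>0$ the function~\eqref{eq:omega} has no $\eta^{28}$-solutions.
\end{lem}

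\begin{proof}
Suppose such solutions $V$ exist for a sequence $\eta\to0$. All asymptotic notation below refers to this sequence. Since $d(V)\le C(1+\max N_{ij})$, the first inequality in~\eqref{eq:solution} keeps the edges bounded. So we may assume that $V$ converges to an equilateral quadruple. On bounded sets
\begin{equation}
\label{eq:rough}
\omega=z^3+\eta f+O(\eta^3),
\end{equation}
and by~\eqref{eq:cubic} the limit has at most two heights. Renumbering and the substitution $V\mapsto-V$ preserve solutions, so there are three cases to consider.

We will use the alternating sum
$$
T(\phi)=\phi_{03}+\phi_{12}-\phi_{02}-\phi_{13}.
$$
For odd $\phi$ this is the difference of the sums around the triangles $012$ and $013$. Together with~\eqref{eq:heights} this gives
\begin{equation}
\label{eq:T}
|T(\omega)|\le2\eta^{28}d(V),\qquad T(z^3)=6mst.
\end{equation}

\medskip
\emph{Case 1: In the limit $z_0=z_1>z_2=z_3$.} Apply~\eqref{eq:cubic} and~\eqref{eq:rough} to the triangles $012$ and $123$ to get $s,t=O(\eta)$. Then~\eqref{eq:T} gives $T(f)=O(\eta)$, so $T(f)=0$ for the limit quadruple. But for that quadruple, with $\ell=z_0-z_2$, Lemma~\ref{lem:22} shows that the terms containing $\theta$ cancel and
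$$
T(f)=-10\ell^3\bigl(\kappa(x_{03})\kappa(y_{03})-\kappa(x_{02})\kappa(y_{02})\bigr)\ne0.
$$

\medskip
\emph{Case 2: In the limit $z_1=z_2=z_3=z_0-\ell$ with $\ell>0$.} By Lemma~\ref{lem:13} we have $1/2<\ell<1$. Hence $f_{0j}\to\ell^3Q_j$ for $j=1,2,3$, where $Q_j$ is the value of
$$
Q(x,y)=\kappa(x)\bigl(6-5\kappa(y)\bigr)
$$
at the limit of $u_{0j}$. For $i,j\in\{1,2,3\}$ the triangle $0ij$ gives
$$
-3z_{0i}z_{0j}z_{ij}+\eta(f_{0i}+f_{ij}-f_{0j})=O(\eta^3).
$$
Here $f_{ij}\to0$, and therefore $z_{ij}/\eta\to\ell(Q_i-Q_j)/3$. In particular $z_{ij}=O(\eta)$, so on the edges of the triangle $123$ we have $\omega=z^3+\eta^3\theta(3z/\eta)\chi(x)+O(\eta^4)$. Divide the sum around this triangle by $\eta^3$ and pass to the limit:
\begin{equation}
\label{eq:loop}
\frac{\ell^3}{9}\,\Pi+\sum_{ij=12,23,31}\theta\bigl(\ell(Q_i-Q_j)\bigr)\chi(x_{ij})=0,\qquad \Pi=(Q_1-Q_2)(Q_2-Q_3)(Q_3-Q_1).
\end{equation}
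The sum has absolute value at most $3$, so $|\Pi|\le27/\ell^3<216$.

Consider the four rotations in Lemma~\ref{lem:13}. For a rotation by $\pm\pi/2$ the three values of $Q$ are, up to a common sign, $1$, $11$, and a number in $[-11,-1]$. Then $|\Pi|\ge10\cdot12\cdot2=240$. For the rotation by $\pi$ they are $11$, $-11$, and a number in $[-1,1]$, and $|\Pi|\ge22\cdot120$. Both are impossible.

So the points are exactly as displayed in Lemma~\ref{lem:13}, and
$$
Q_1=1,\qquad Q_2=-1,\qquad Q_3=11\kappa(x),\qquad \Pi=2(1-Q_3^2).
$$
If $|x|\ge1/10$, then again $|\Pi|=240$. Thus $|x|<1/10$. As $x_{12}=-1$, $x_{23}=1/2+x$, and $x_{31}=1/2-x$, the three values of $\chi$ are $0,1,1$. Equation~\eqref{eq:loop} becomes
$$
\frac{2\ell^3}9(1-Q_3^2)=\theta\bigl(\ell(1+Q_3)\bigr)+\theta\bigl(\ell(1-Q_3)\bigr).
$$
The right side is nonnegative because $\theta$ is odd and nondecreasing, so $|Q_3|\le1$. Then both arguments of $\theta$ are nonnegative, and one of them is at least $\ell>1/2$. So the right side is at least $1$, while the left side is less than $2/9$. This is a contradiction.

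\medskip
\emph{Case 3: The limit is $V^*$.} We may assume $m\ge0$, and Lemma~\ref{lem:flat} applies. Thus $m>0$, $m\to0$, and the errors allowed in~\eqref{eq:solution} are $O(\eta^{28}m)=o(\eta^3\tau^4m)$. The cross edges have heights at least $m/2-o(m)$. Eventually $\chi(x)$ and $\theta(z)$ vanish on all edges. So the third summand in~\eqref{eq:omega} is absent and $f=-5z^3\kappa(x)\kappa(y)$.

On a cross edge one of $x,y$ is $O(m)$, and $r_\pm=1+O(m)$. Hence $f=O(m^4)$ and $g=-4z^3+O(m^4)$, and
\begin{equation}
\label{eq:omega-cross}
\omega=(1-4\eta^3)z^3+\eta f+O(\eta^3m^4)+\eta^3\tau^3z\bigl(\tfrac23\tau ab-a-b\bigr).
\end{equation}
Up to $O(m^2)$, the pair $(a,b)$ equals $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$ on $v_{03},v_{12},v_{02},v_{13}$, respectively. On the edge $v_{01}$ we have
$$
\omega_{01}=(1+O(\eta))s^3+\eta^3g_{01}+O(\eta^3\tau^3|s|).
$$
Since $z_{02}^3-z_{12}^3=s^3+3z_{02}z_{12}s$, the triangle $012$ gives
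\begin{equation}
\label{eq:s}
\bigl(3z_{02}z_{12}+O(\eta m^2)\bigr)s-\eta^3g_{01}=\eta^3\tau^3\bigl(2z_{12}+O(|s|)+o(m)\bigr)+O(\eta m^4).
\end{equation}
The triangle $123$ gives the same equation with $t,z_{13},g_{23}$ in place of $s,z_{02},g_{01}$.

Both the first term on the left of~\eqref{eq:s} and the term $-\eta^3g_{01}$ have the sign of $s$. By Lemma~\ref{lem:flat}(a), their absolute values are eventually at least $m^2|s|/2$ and $\eta^3|s|^3/(2m^2)$. The right side is $O(\eta^3\tau^3m+\eta m^4)$. If $\eta^3\tau^3m\ge\eta m^4$, the second lower bound gives $s=O(\tau m)$. Otherwise the first gives $s=O(\eta m^2)$. The same applies to $t$, so
\begin{equation}
\label{eq:st}
s,t=O(\tau m+\eta m^2).
\end{equation}

We can now use Lemma~\ref{lem:flat}(b). Along a subsequence it yields
\begin{gather}
T(f)=-\bigl(5\kappa'(0)+o(1)\bigr)\sigma m^4,\notag\\
-g_{01}=\bigl(8-4\sigma+o(1)\bigr)\frac{s^3}{m^2},\qquad -g_{23}=\bigl(8-4\sigma+o(1)\bigr)\frac{t^3}{m^2}.\label{eq:g}
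\end{gather}
For~\eqref{eq:g}, note that $ab\to-\sigma$ and $r_-/m\to1/2$ on $v_{01}$, while $ab\to\sigma$ and $r_+/m\to1/2$ on $v_{23}$. Substituting~\eqref{eq:omega-cross} into~\eqref{eq:T}, we obtain
\begin{equation}
\label{eq:twist}
\bigl(5\kappa'(0)+o(1)\bigr)\sigma\eta m^4=O(m|st|)+\eta^3\tau^3\Bigl(\bigl(\tfrac83+o(1)\bigr)\tau m-2(s+t)+O(m^3)\Bigr).
\end{equation}

This equation forces $m$ to be very small. Indeed, by~\eqref{eq:st} we have $m|st|=O(\tau^2m^3)+o(\eta m^4)$, and so
$$
\eta m^4=O(\tau^2m^3+\eta^3\tau^3m^2+\eta^3\tau^4m)=O(\eta^{12}m^3+\eta^{21}m^2+\eta^{27}m).
$$
It follows that $m=O(\eta^8)$. In particular $m^2=o(\eta^3\tau^2)$, and~\eqref{eq:st} becomes $s,t=O(\tau m)$.

With these bounds, the first term on the left of~\eqref{eq:s} and the last term on its right are $o(\eta^3\tau^3m)$. Hence $-g_{01}=(2+o(1))\tau^3m$, and likewise for $g_{23}$. By~\eqref{eq:g},
$$
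s,t=\bigl((4-2\sigma)^{-1/3}+o(1)\bigr)\tau m.
$$
Also $m|st|=o(\eta^3\tau^4m)$ and $m^3=o(\tau m)$, so~\eqref{eq:twist} reduces to
$$
\bigl(5\kappa'(0)+o(1)\bigr)\sigma\eta m^4=4\Bigl(\tfrac23-(4-2\sigma)^{-1/3}+o(1)\Bigr)\eta^3\tau^4m.
$$
The left side eventually has sign $\sigma$. Since $6^{-1/3}<2/3<2^{-1/3}$, the right side eventually has sign $-\sigma$. This contradiction completes the proof of the lemma and of Theorem~\ref{thm:main}.
\end{proof}

\section{The case of strictly convex bodies}
\label{sec:strict}

An affine-regular hexagon circumscribed about a planar convex body has at most twice the area of the body, see~\cite[Section~5]{kuperberg}. In space, a strictly convex body has a circumscribed affine image of $D$ by Theorem~\ref{thm:makeev}. However, no bound of this kind holds even for the smallest one:

\begin{cor}
For every $C>0$ there is a smooth strictly convex body $K\subset\R^3$ such that every affine image of $D$ circumscribed about $K$ has volume greater than $C\vol K$.
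\end{cor}

\begin{proof}
Let smooth strictly convex bodies $K_n$ converge to the polytope $P$ of Theorem~\ref{thm:main}. Suppose that for every $n$ there is an affine map $L_n$ such that $L_n(D)$ is circumscribed about $K_n$ and has volume at most $C\vol K_n$. For large $n$ the convex sets $L_n(D)$ contain a fixed ball and have bounded volume, so they are uniformly bounded. A subsequence of the $L_n$ therefore converges to an affine map $L$, which is invertible because $L(D)\supseteq P$. Every facet of $L(D)$ meets $P$, contrary to the choice of $P$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{besicovitch}
A.~S.~Besicovitch.
Measure of asymmetry of convex curves.
\emph{J. London Math. Soc.}, 23:237--240, 1948.

\bibitem{grunbaum}
B.~Gr\"unbaum.
Measures of symmetry for convex sets.
In \emph{Convexity}, Proc. Sympos. Pure Math.~7, pages 233--270. Amer. Math. Soc., 1963.

\bibitem{hms}
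T.~Hausel, E.~Makai, Jr., and A.~Sz\H{u}cs.
Inscribing cubes and covering by rhombic dodecahedra via equivariant topology.
\emph{Mathematika}, 47:371--397, 2000.

\bibitem{kuperberg}
G.~Kuperberg.
Circumscribing constant-width bodies with polytopes.
\emph{New York J. Math.}, 5:91--100, 1999. arXiv:math/9809165.

\bibitem{makeev1995}
V.~V.~Makeev.
Affine-inscribed and affine-circumscribed polygons and polytopes.
\emph{Zap. Nauchn. Sem. POMI}, 231:286--298, 1995.

\bibitem{makeev1997}
V.~V.~Makeev.
On affine images of a rhombo-dodecahedron circumscribed about a convex body in $\R^3$.
\emph{Zap. Nauchn. Sem. POMI}, 246:191--195, 1997. English translation: \emph{J. Math. Sci.}, 100(3):2307--2309, 2000.

\bibitem{schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
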